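\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{parskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\load}{load}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{The extremal function for arbitrary sparse minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $c(H)$ for the supremum of $e(G)/|G|$ over the graphs $G$ with no $H$ minor. We give an asymptotic formula for $c(H)$ that holds for every graph $H$ of bounded average degree: up to an error of $\epsilon|H|$, the supremum is attained by a blowup of a graph of bounded order. We then show that, unless $\mathrm{P}=\mathrm{NP}$, no efficiently computable parameter can replace this formula, even roughly. Every $d$-regular graph on $t$ vertices satisfies $t/2-1\leq c(H)\leq(0.319\dotsc+o_d(1))t\sqrt{\log d}$. We prove that it is NP-hard to distinguish the graphs that asymptotically attain the first bound from those that asymptotically attain the second.
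\end{abstract}

\maketitle

\section{Introduction}

We write $G\succ H$, and call $H$ a \textsl{minor} of $G$, when $G$ contains disjoint non-empty connected sets $(V_v)_{v\in V(H)}$ such that some edge joins $V_u$ to $V_v$ for each $uv\in E(H)$. These \textsl{branch sets} form a \textsl{model} of $H$, and the \textsl{order} of the model is the number of vertices they contain.

Put $\rho(G)=e(G)/|G|$. The \textsl{minor extremal function} $c(H)$ is the supremum of $\rho(G)$ over all $G\not\succ H$. It is finite by a theorem of Mader \cite{Mader}. Throughout, $H$ has $t\geq2$ vertices and logarithms are natural. Taking $G=K_{t-1}$ gives the trivial bound
\begin{align}\label{eq:trivial}
c(H)\geq t/2-1.
\end{align}

Kostochka \cite{Kostochka} and Thomason \cite{T84} found the order of growth of $c(K_t)$, and Thomason \cite{T01} later found its asymptotic value, which involves the following constant.

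\begin{dfn}\label{D:alpha}
Let $p=0.715\dotsc$ maximise $p/(2\sqrt{\log(1/q)})$, where $q=1-p$, and let $\alpha=0.319\dotsc$ be the maximum.
\end{dfn}

Myers and Thomason extended this to all graphs of polynomial density. Their parameter $\gamma(H)$ is the least average value of a weighting $w\geq0$ of $V(H)$ with $\sum_{uv\in E(H)}t^{-w(u)w(v)}\leq t$.

\begin{theorem}[\cite{MT}]\label{T:MT}
Every graph $H$ on $t$ vertices has $c(H)=(\alpha\gamma(H)+o(1))t\sqrt{\log t}$. In particular, if $H$ is $d$-regular with $d=t^{\Omega(1)}$, then $c(H)=(\alpha+o(1))t\sqrt{\log d}$.
\end{theorem}

For sparse $H$ the error term here swamps the main term, and much of the later work has sought a substitute. Improving a bound of Reed and Wood \cite{RW}, Thomason and Wales proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{TW}}]\label{T:TW}
If $H$ has $t$ vertices and average degree $d$, then $c(H)\leq(\alpha+o_d(1))t\sqrt{\log d}$.
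\end{theorem}

Norin, Reed, Thomason and Wood \cite{NRTW} had shown that almost all graphs of average degree $d$ attain this bound. Wales \cite{Wales} introduced a version $\gamma_r$ of the parameter $\gamma$, and obtained matching bounds for almost all graphs with prescribed numbers of edges between the parts of a bounded partition. These results concern typical graphs, and are sharp only as $d\to\infty$.

At the other extreme, Haslegrave, Kim and Liu \cite{HKL} and Hendrey, Norin and Wood \cite{HNW} treated graphs with small separators. For $H$ in a class with strongly sublinear separators, \cite{HNW} expresses $c(H)$ asymptotically through a fractional packing problem in blowups. No asymptotic formula was known for a general sparse graph, for instance a cubic expander.

Our first result supplies one.

\begin{dfn}\label{D:cr}
Let $R$ be a graph with at least one edge. A \textsl{placement} of $H$ in $R$ is a family $(S_v)_{v\in V(H)}$ of non-empty connected subsets of $V(R)$, not necessarily disjoint, such that for each $uv\in E(H)$ some edge of $R$ has one end in $S_u$ and the other in $S_v$. Its \textsl{load} is the largest number of these sets that contain a single vertex. Let $\load(H,R)$ be the least load of a placement, and define
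\[
c_r(H)=\max_{|R|\leq r}\ \rho(R)\bigl(\load(H,R)-1\bigr).
\]
\end{dfn}

\begin{theorem}\label{T:formula}
Let $\epsilon,d>0$. There is an $r=r_{\ref{T:formula}}(\epsilon,d)$ such that every graph $H$ with $t$ vertices and at most $dt$ edges satisfies
\[
c_r(H)\leq c(H)\leq c_r(H)+\epsilon t.
\]
\end{theorem}

By (\ref{eq:trivial}) this determines $c(H)$ asymptotically, and $d$ need not be large. As we explain in Section~\ref{S:parameter}, the theorem says that a fixed finite list of graphs, suitably blown up, contains a nearly extremal graph for every $H$ of average degree at most $2d$.

Unlike $\gamma$ and $\gamma_r$, the parameter $c_r(H)$ depends on the fine structure of $H$ even when $H$ is regular. One would like something simpler, perhaps at the price of a constant factor. Our second result rules this out.

\begin{theorem}\label{T:hard}
Let $\epsilon>0$. There is a $D=D_{\ref{T:hard}}(\epsilon)$ such that, for every integer $d>D$, it is NP-hard to distinguish between the following two cases for a $d$-regular bipartite graph $H$ on $t$ vertices.
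\begin{enumerate}
\item $c(H)\leq(\frac12+\epsilon)t$.
\item $c(H)\geq(\alpha-\epsilon)t\sqrt{\log d}$.
\end{enumerate}
\end{theorem}

Both constants are best possible, by (\ref{eq:trivial}) and Theorem~\ref{T:TW}. The contrast with Theorem~\ref{T:MT} is complete, since a regular graph of polynomial degree has its extremal function determined by $t$ and $d$ alone. We are not aware of any earlier result on the hardness of approximating $c(H)$.

\begin{cor}
Suppose that $\mathrm{P}\neq\mathrm{NP}$. Then no parameter computable in polynomial time is within a constant factor of $c(H)$ for all $H$. For graphs of average degree $d$, the best ratio between an upper and a lower bound on $c(H)$ that can be guaranteed in polynomial time is $(2\alpha+o_d(1))\sqrt{\log d}$.
\end{cor}

\begin{remark}
Our proofs use the regularity lemma, so $r$ is very large. Neither theorem covers degrees that grow with $t$ at a moderate rate, such as $d=\log t$.
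\end{remark}

Theorem~\ref{T:formula} is proved in Sections~\ref{S:break}--\ref{S:sparse}, and Theorem~\ref{T:hard} in Sections~\ref{S:tiling}--\ref{S:hardproof}. We use the regularity lemma, Menger's theorem, and Mader's theorem that average degree $4k$ forces a $k$-connected subgraph, all in their standard forms \cite{Diestel}.

\section{The parameter $c_r$}\label{S:parameter}

The \textsl{blowup} $R(k)$ is obtained from $R$ by replacing each vertex with $k$ independent copies and each edge with a complete bipartite graph. Thus $\rho(R(k))=k\rho(R)$. We have
\begin{align}\label{eq:load}
R(k)\succ H\quad\text{if and only if}\quad\load(H,R)\leq k.
\end{align}
Indeed, a model in $R(k)$ projects to a placement of load at most $k$. Conversely, given such a placement, we obtain a model by giving each $v$ its own copy of every vertex of $S_v$.

So $c_r(H)$ is the largest value of $\rho$ on an $H$-minor-free blowup of a graph with at most $r$ vertices. In particular $c_r(H)\leq c(H)$. Since $G=G(1)$, we also have $c_r(H)\to c(H)$ for each fixed $H$. The content of Theorem~\ref{T:formula} is that $r$ need not grow with $t$.

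\subsection*{Example}
If $R$ is the star on $r$ vertices, then the vertices $v$ for which $S_v$ contains the centre form a vertex cover of $H$. This recovers the familiar lower bound on $c(H)$ in terms of the vertex cover number. If $R=K_r$, then the load is at least $t/r$, and we recover (\ref{eq:trivial}) asymptotically. If $R$ is a random graph, we obtain the constructions of \cite{NRTW,Wales}, which Fox \cite{Fox} had used for complete minors.

\begin{remark}
For fixed $d$ and $\epsilon$, Theorem~\ref{T:formula} gives every upper bound on $c(H)$ a certificate of linear size, up to the error $\epsilon t$: one placement for each $R$. By Theorem~\ref{T:hard}, lower bounds do not in general have short, efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$.
\end{remark}

\section{Breaking down the upper bound}\label{S:break}

Here we state the ingredients of Theorem~\ref{T:formula} and deduce the theorem from them. For $m>1$ and $0\leq k\leq m/2$, let $\mathcal{E}_{m,k}$ be the class of graphs with $|G|\geq m$ and $e(G)>m|G|-mk$.

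\begin{lemma}[{\cite[Lemma 1.5]{TW}}]\label{L:minimal}
A minor-minimal member $G$ of $\mathcal{E}_{m,k}$ has $e(G)\leq m|G|-mk+1$, minimum degree greater than $m$ and connectivity greater than $k$. Each of its edges lies in more than $m-1$ triangles.
\end{lemma}

\subsection{The dense case}

The first lemma replaces a dense graph by a blowup, at the cost of a few vertices of the graph being embedded. The second restores those vertices as branch sets.

\begin{lemma}\label{L:template}
Let $0<\xi<1$ and $\Delta\in\mathbb{N}$. There is an $r=r_{\ref{L:template}}(\xi,\Delta)$ such that, for every graph $F$ whose order $n$ is sufficiently large, there is a blowup $R(k)$ with the following properties.
\begin{enumerate}
\item $|R|\leq r$, $\ n/2\leq k|R|\leq n$ and $e(R(k))\geq e(F)-\xi n^2$.
\item Every subgraph $J$ of $R(k)$ with maximum degree at most $\Delta$ has a set $X$ of at most $\xi n$ vertices such that $F$ contains a copy of $J-X$.
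\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:repair}
Let $\eta>0$. There is a $C=C_{\ref{L:repair}}(\eta)$ such that every graph $F$ with $n\geq C$ vertices and connectivity at least $\eta n$ has a set $Y$ of at most $\eta n$ vertices with the following property.

Let $J$ be a graph, let $X\subseteq V(J)$, and put $w=\sum_{x\in X}\log(2+\deg_Jx)$. If $F-Y$ contains a copy of $J-X$ and $Cw\leq n$, then $F$ contains a model of $J$ of order at most $|J|+Cw$.
\end{lemma}

\subsection{The sparse case}

The sparse case is handled in \cite{TW,Wales} by arguments that need $\rho(G)/t$ to be large. We need to reduce to the dense case whatever the value of this ratio, and with almost no loss.

\begin{theorem}\label{T:small}
Let $\epsilon>0$. There is a $C=C_{\ref{T:small}}(\epsilon)$ such that the following holds. If $G\not\succ H$ and $h=|H|+2e(H)$, then $G$ has a subgraph $G'$ with $|G'|\leq Ch$ and $\rho(G')\geq\rho(G)-\epsilon h$.
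\end{theorem}

\subsection{Proof of Theorem~\ref{T:formula}}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Assume that $\epsilon<1/10$. We may also assume that $t$ is large, since finitely many graphs $H$ can be dealt with by increasing $r$.

By Theorem~\ref{T:small} and (\ref{eq:trivial}), there is an $H$-minor-free graph $G$ with
\[
|G|\leq Dt\quad\text{and}\quad m:=\rho(G)\geq c(H)-2\epsilon t/5\geq t/3,
\]
where $D$ depends only on $\epsilon$ and $d$. Let $F$ be a minor of $G$ that is minor-minimal in $\mathcal{E}_{m,\epsilon t/5}$, and let $n=|F|$. Then $t/3\leq n\leq Dt$ and $\rho(F)\geq m-\epsilon t/5$. By Lemma~\ref{L:minimal}, the connectivity of $F$ is at least $\eta n$, where $\eta=\epsilon/(10D)$.

Take $C$ and $Y$ from Lemma~\ref{L:repair}. Choose $0<\xi\leq\eta$ with $2\xi+\sqrt{2\xi(2+6d)}\leq1/C$, and put $\Delta=\ceil{(2+6d)/\xi}$. Apply Lemma~\ref{L:template} to $F-Y$. We obtain a blowup $R(k)$, with $|R|$ bounded in terms of $\epsilon$ and $d$, such that
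\[
\rho(R(k))\geq\rho(F)-2\eta n\geq c(H)-\epsilon t.
\]
By (\ref{eq:load}), it remains to show that $R(k)\not\succ H$.

Suppose that $R(k)$ contains a model of $H$. Keep a spanning tree of each branch set, and one edge for each edge of $H$. This gives a subgraph $J\succ H$ with $e(J)\leq n+dt\leq(1+3d)n$. At most $\xi n$ vertices of $J$ have degree greater than $\Delta$. Deleting them and using Lemma~\ref{L:template}(2), we find a set $X$ of at most $2\xi n$ vertices such that $F-Y$ contains a copy of $J-X$. By the Cauchy--Schwarz inequality,
\[
\sum_{x\in X}\log(2+\deg_Jx)\leq\sum_{x\in X}\bigl(1+\sqrt{\deg_Jx}\bigr)\leq|X|+\sqrt{2|X|e(J)}\leq n/C.
\]
Lemma~\ref{L:repair} now gives $F\succ J\succ H$, a contradiction.
\end{proof}

\section{The dense case}\label{S:dense}

The first proof is a simple form of the random greedy embedding behind the blow-up lemma \cite{KSS}. We give it in full, since the regularity parameter must not depend on the number of clusters.

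\begin{proof}[Proof of Lemma~\ref{L:template}]
Put $\beta=\xi/10$ and $\theta=\beta^{\Delta+1}$, and choose $0<\delta\leq\theta$ with $2^\Delta(\Delta\delta/\theta)^{\xi/\Delta}\leq1/4$. The regularity lemma gives disjoint sets $V_1,\dotsc,V_s$ of a common size $m$, where $1/\delta\leq s\leq r$. They cover all but $\delta n$ vertices of $F$, and all but $\delta s^2$ of their pairs are $\delta$-regular. Let $R$ be the graph on $[s]$ whose edges are the regular pairs of density at least $2\beta$. These pairs contain all but $4\beta n^2$ edges of $F$, so (1) holds with $k=\floor{(1-\beta)m}$.

Let $J$ be as in (2), with projection $\phi:V(J)\to[s]$. We process its vertices one at a time. At any moment, let $C(x)$ be the set of vertices of $V_{\phi(x)}$ adjacent to the images of all the neighbours of $x$ embedded so far. When we reach $x$, we map it to a uniformly random unused vertex of $C(x)$ if there are at least $\theta m$ of these. Otherwise we discard $x$.

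Fix $i$ and a set $Z\subseteq V_i$. Call the step that embeds $y$ \textsl{bad for $Z$} if $y$ has an unprocessed neighbour $x\in\phi^{-1}(i)$ for which $|C(x)\cap Z|$ is at least $\theta m$ before the step, and is multiplied by less than $\beta$ during it. By regularity, at most $\Delta\delta m$ images of $y$ make the step bad. So, whatever has happened earlier, a step is bad with probability at most $\Delta\delta/\theta$. Only the at most $\Delta m$ vertices with a neighbour in $\phi^{-1}(i)$ can give bad steps. Hence the probability of $\xi m/\Delta$ or more bad steps is at most
\[
2^{\Delta m}(\Delta\delta/\theta)^{\xi m/\Delta}\leq4^{-m}.
\]
There are at most $r2^m$ pairs $(i,Z)$. For large $n$, there is therefore an outcome in which every $Z$ has fewer than $\xi m/\Delta$ bad steps.

In this outcome, let $Z$ be the set of vertices of $V_i$ that are never used, so that $|Z|\geq\beta m$. If $x\in\phi^{-1}(i)$ was discarded, then $|C(x)\cap Z|$ fell from at least $\beta m$ to below $\beta^{\Delta+1}m$ in at most $\Delta$ steps, and one of those steps was bad. Each bad step accounts for at most $\Delta$ such vertices $x$. So at most $\xi m$ vertices of $\phi^{-1}(i)$ are discarded, and at most $\xi n$ in all.
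\end{proof}

The set $Y$ in the next proof plays the part of both the connector and the projector of \cite{T01,TW}.

\begin{proof}[Proof of Lemma~\ref{L:repair}]
Any two vertices of $F$ are joined by at least $\eta n$ internally disjoint paths, and at least half of these have at most $2/\eta$ internal vertices. Put each vertex into $Y$ independently with probability $\eta/2$. By Chernoff's bound, there is a $\beta=\beta(\eta)>0$ such that the following hold for some choice of $Y$, provided $n$ is large. We have $|Y|\leq\eta n$, every vertex has at least $2\beta n$ neighbours in $Y$, and every pair of vertices is joined by at least $2\beta n$ of the short paths with interior in $Y$.

Start with the copy of $J-X$, and add the vertices $x\in X$ one at a time. Suppose that at most $\beta n$ vertices of $Y$ have been used. Choose one vertex from the branch set of each neighbour of $x$ that is already present. Each chosen vertex has at least $\beta n$ unused neighbours in $Y$. So, for any set of chosen vertices, some unused vertex of $Y$ is adjacent to at least a proportion $\beta$ of them. Repeating this, we dominate all the chosen vertices with a non-empty set of $O_\eta(\log(2+\deg_Jx))$ unused vertices of $Y$. Join these together by unused short paths through $Y$, and let the result be the branch set of $x$.

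The whole process uses $O_\eta(w)$ vertices of $Y$. If $C$ is large, this is at most $Cw$ and at most $\beta n$, so the process can be completed.
\end{proof}

\section{The sparse case}\label{S:sparse}

Theorem~\ref{T:small} comes from a separator theorem that is already useful when $|G|$ is a large constant multiple of $|H|$. The procedure is that of Plotkin, Rao and Smith \cite{PRS}, in the form used by Krivelevich and Nenadov to find sparse minors in expanders (see \cite{Kriv}). Their branch sets have size about $\log|G|$, which is too large for us. By allowing a few edges to cross the separation, we make the size depend only on $|G|/|H|$.

\begin{lemma}\label{L:separator}
Let $H$ have $h$ vertices and maximum degree at most $3$. Let $G\not\succ H$ have $n=xh$ vertices, where $x$ exceeds a suitable absolute constant. Then $V(G)$ has a partition $A\cup B\cup Z$ with $|A|,|B|\geq n/5$, $|Z|\leq2x^{-1/3}n$ and $e(A,B)\leq h^2$.
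\end{lemma}

\begin{proof}
Put $\theta=x^{-1/3}$. We maintain a partition $V(G)=A\cup B\cup Z_0\cup W$ with
\[
|Z_0|\leq\theta|A|\quad\text{and}\quad e(A,B)\leq(h/x)|A|.
\]
The set $W$ is the union of the branch sets of a model of an induced subgraph of $H$, and each branch set has at most $\sqrt x$ vertices. Initially $B=V(G)$. While $|A|<n/4$ we have $|B|\geq n/2$, and we apply the first of the following steps that is available.

\begin{enumerate}
\item If a vertex of $B$ has at most $h/x$ neighbours in $B$, move it to $A$.
\item If a non-empty $S\subseteq B$ with $|S|\leq|B|/2$ has at most $\theta|S|$ neighbours in $B\setminus S$, move $S$ to $A$ and those neighbours to $Z_0$.
\item If a branch set has no neighbour in $B$, remove it from the model and move it to $A$.
\item Otherwise, extend the model as follows.
\end{enumerate}

In case (4), every ball of radius $1$ in $G[B]$ has more than $h/x=n/x^2$ vertices. Balls then grow by a factor of $1+\theta$ at each step until they contain more than half of $B$. So $G[B]$ has diameter $O(\theta^{-1}\log x)$, which is at most $\sqrt x/3$. Since $G\not\succ H$, some vertex $v$ of $H$ has no branch set. At most three neighbours of $v$ have branch sets, and each of these sets has a neighbour in $B$. Some non-empty connected subset of $B$ with at most $\sqrt x$ vertices contains one such neighbour for each. Move it to $W$ as the branch set of $v$.

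Every step preserves the invariants. The set $A$ never shrinks, the set $B$ never grows, and each step changes one of them, so the process stops. The last step adds at most $n/2$ vertices to $A$, so at the end $n/4\leq|A|\leq3n/4$. Put $Z=Z_0\cup W$. Then $|Z|\leq\theta n+h\sqrt x\leq2\theta n$, and the other claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:small}]
Replacing each vertex $v$ by a path on $\deg v+1$ vertices shows that $H$ is a minor of a graph with $h$ vertices and maximum degree at most $3$. So if $|G|=xh$ with $x$ large, we may apply Lemma~\ref{L:separator}. The graphs $G[A\cup Z]$ and $G[B\cup Z]$ have at least $e(G)-h^2$ edges between them, and their orders sum to at most $(1+2x^{-1/3})|G|$. One of them, say $G_1$, therefore satisfies
\[
|G_1|\leq\tfrac45|G|\quad\text{and}\quad\rho(G_1)\geq(1-2x^{-1/3})\rho(G)-h/x.
\]
Repeat this until at most $Ch$ vertices remain. The values of $x$ used all exceed $C$ and decrease geometrically. Hence the final graph $G'$ has
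\[
\rho(G')\geq\rho(G)-O(C^{-1/3})\bigl(\rho(G)+h\bigr).
\]
Since $\rho(G')\leq Ch$, one large fixed value of $C$ shows that $\rho(G)=O(h)$. The error term is thus $O(C^{-1/3}h)$ for every large $C$, which proves the theorem.
\end{proof}

\section{Graphs with many components}\label{S:tiling}

We now begin the proof of Theorem~\ref{T:hard}. The following criterion will give the bound $(\frac12+\epsilon)t$. Its proof is in the spirit of the treatment of separable bipartite graphs in \cite{HKL,HNW}.

\begin{lemma}\label{L:tiling}
Let $0<\epsilon<1/10$. There is an $\eta=\eta_{\ref{L:tiling}}(\epsilon)>0$ such that the following holds. Let $H$ be the disjoint union of $K$ copies of a regular graph $H_0$ of positive degree, and let $t=|H|\geq1/\eta$. Suppose that every graph with at most $t/\eta$ vertices and at least $\eta t^2$ edges contains a model of $H_0$ of order at most $(1+\eta)|H_0|$. Then $c(H)\leq(\frac12+\epsilon)t$.
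\end{lemma}

\begin{proof}
Call a model of $H_0$ \textsl{small} if its order is at most $(1+\eta)|H_0|$. Put $m=(\frac12+\epsilon)t$. If the lemma fails, then some minor-minimal member $G$ of $\mathcal{E}_{m,0}$ has no $H$ minor. We first find a subgraph $G_1$ of $G$ with
\begin{align}\label{eq:G1}
|G_1|\leq40t/\epsilon\quad\text{and}\quad\rho(G_1)\geq(1+\epsilon)t/2.
\end{align}

If $|G|\leq40t/\epsilon$, take $G_1=G$. Otherwise, let $B$ be the union of a maximal family of disjoint small models. There are fewer than $K$ of them, so $|B|\leq2t$. By Lemma~\ref{L:minimal}, at least half the vertices of $G$ have degree at most $4t$. Let $A$ be a set of $\ceil{16t/\epsilon}$ such vertices outside $B$.

Suppose that some $a\in A$ has fewer than $m-\epsilon t/8$ neighbours in $B$. By Lemma~\ref{L:minimal}, the set $N(a)\setminus B$ is then non-empty and induces a graph of minimum degree at least $\epsilon t/8-1$. For small $\eta$ this graph contains another small model, which is impossible. So $G_1=G[A\cup B]$ has $\rho(G_1)\geq(1-\epsilon/8)(m-\epsilon t/8)$, and (\ref{eq:G1}) holds.

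Apply the regularity lemma to $G_1$ with parameter $\beta=\epsilon^2/1000$ and at least $1/\beta$ clusters. The clusters have a common size $b=\Omega_\epsilon(t)$. The regular pairs of density at least $2\beta$ contain all but $4\beta|G_1|^2\leq\epsilon t|G_1|/4$ edges. So the graph that these pairs form on the clusters has average degree at least $(1+\epsilon/2)t/b$. By the Erd\H{o}s--Gallai theorem \cite{EG}, it has a path with at least that many edges, and hence a matching with at least $(1+\epsilon/2)t/(2b)$ edges.

Consider the bipartite graph between a matched pair of clusters. While both clusters have $\beta b$ unused vertices, these span at least $\beta^3b^2\geq\eta t^2$ edges, and we can remove a small model. Such a model uses at most $(\frac12+2\eta)|H_0|$ vertices of each cluster. Indeed, the singleton branch sets in one cluster correspond to an independent set of the regular graph $H_0$, and the branch sets that are not singletons contain at most $2\eta|H_0|$ vertices in all. Over all matched pairs, the number of disjoint models we find is at least
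\[
\frac{(1+\epsilon/2)t}{2b}\cdot\frac{(1-\beta)b}{(\frac12+2\eta)|H_0|}\geq K.
\]
Thus $G\succ H$, a contradiction.
\end{proof}

\section{Random complete pairs in dense graphs}\label{S:coupling}

In any dense graph, we shall choose two random sequences of vertices that are usually completely joined to each other, and yet are only weakly correlated. All norms in this section are taken with respect to probability measures.

\begin{dfn}
Let $0<\sigma\leq1/5$, and let $z,w$ be random variables with finitely many values. The pair $(z,w)$ is \textsl{$\sigma$-mixing} if the operator $\cT f=\EE[f(z)\mid w]$ satisfies
\begin{align}
\|\cT f\|_2&\leq\sigma\|f\|_2\quad\text{whenever }\EE f=0,\label{eq:gap}\\
\|\cT f\|_{2+\sigma}&\leq\|f\|_2\quad\text{for all }f,\label{eq:hyper}
\end{align}
and the same holds with $z$ and $w$ exchanged.
\end{dfn}

The next lemma collects standard facts about hypercontractivity (see \cite{OD}).

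\begin{lemma}\label{L:mixing}\leavevmode
\begin{enumerate}
\item A $\sigma$-mixing pair remains so if each member is replaced by a function of itself. If $(z_i,w_i)$ are independent $\sigma$-mixing pairs, then $((z_i)_i,(w_i)_i)$ is $\sigma$-mixing.
\item If $(z,w)$ is $\sigma$-mixing, then for all sets $A$ and $B$,
\begin{align*}
\PP(z\in A,\,w\in B)&\leq\PP(z\in A)\PP(w\in B)+\sigma,\\
\EE\bigl[\PP(z\in A\mid w)^2\bigr]&\leq\PP(z\in A)^{1+\sigma/3}.
\end{align*}
\item Suppose that (\ref{eq:gap}) holds, and that the law of $(z,w)$ has density at most $e^{1/\sigma}$ with respect to the product of its marginals. Then $(z,w)$ is $\sigma$-mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=2+\sigma$.

(1) The first statement follows from Jensen's inequality. For independent pairs the operator is a tensor product. Singular values multiply, which gives (\ref{eq:gap}). For (\ref{eq:hyper}) it is enough to treat two pairs, and Minkowski's inequality gives the middle step in
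\[
\|\cT_1\cT_2f\|_u\leq\bigl\|\,\|\cT_2f\|_{L^2(z_1)}\bigr\|_{L^u(w_2)}\leq\bigl\|\,\|\cT_2f\|_{L^u(w_2)}\bigr\|_{L^2(z_1)}\leq\|f\|_2.
\]

(2) The first bound follows from (\ref{eq:gap}). Applying (\ref{eq:hyper}) to the adjoint of $\cT$ and using duality gives $\|\cT1_A\|_2\leq\|1_A\|_{u/(u-1)}$. The square of the right side is $\PP(z\in A)^{1+\sigma/u}$.

(3) Write $f=a+f_0$ with $a=\EE f$, and put $g=\cT f_0$. Then $\|g\|_\infty\leq e^{1/\sigma}\|f_0\|_2$, so
\[
\|g\|_u^u\leq\|g\|_2^2\|g\|_\infty^\sigma\leq e\sigma^2\|f_0\|_2^u,
\]
and hence $\|g\|_u\leq\|f_0\|_2/2$. We now use Rio's inequality \cite{Rio}, which states that $\|a+g\|_u^2\leq a^2+(u-1)\|g\|_u^2$ when $\EE g=0$ and $u\geq2$. (For $a\neq0$, the function $s\mapsto\|a+sg\|_u^2$ has derivative zero at $0$, and by H\"older's inequality its second derivative is at most $2(u-1)\|g\|_u^2$.) This gives $\|\cT f\|_u^2\leq a^2+\|f_0\|_2^2=\|f\|_2^2$. The hypotheses are symmetric in $z$ and $w$, so we are done.
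\end{proof}

For a set $U$ of vertices, let $U^*=U\times[L^2]$. We call the first entry of an element of $U^*$ its \textsl{vertex}, and we call the element \textsl{marked} if its second entry is $1$.

\begin{lemma}\label{L:coupling}
Let $L$ be a sufficiently large integer, and let $R$ be a graph with $2e(R)\geq|R|^2/L$. There are sets $U,W\subseteq V(R)$, each of size at least $e^{-L^{38}}|R|$, and random sequences $z\in(U^*)^L$ and $w\in(W^*)^L$, with the following properties.
\begin{enumerate}
\item Each of $z$ and $w$ is uniformly distributed, and their joint probabilities are rational.
\item The pair $(z,w)$ is $L^{-3}$-mixing.
\item If neither $z_1$ nor $w_1$ is marked, then the vertex of $z_i$ is adjacent to the vertex of $w_j$ for all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The choice of $U$ and $W$ is a form of the sifting argument of Kelley, Lovett and Meka \cite{KLM}. Let $\theta(U,W)$ be the proportion of pairs in $U\times W$ that are adjacent, and put $\kappa=L^{-37}$. Choose non-empty sets $U,W$, possibly overlapping, to maximise $\theta(U,W)(|U||W|/|R|^2)^\kappa$. The maximum is at least $1/L$. So $\theta=\theta(U,W)$ is at least $1/L$, and $|U||W|/|R|^2\geq L^{-1/\kappa}\geq e^{-L^{38}}$.

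For a bipartite graph $F$, let $h(F)$ be the probability that a random map sending its classes into $U$ and $W$ preserves all its edges. Suppose we add an edge $ab$ to $F$. Once the images of the other vertices are fixed, the edges of $F$ confine the images of $a,b$ to a rectangle in $U\times W$, of relative size $y\geq0$ say. By maximality, the adjacent pairs in this rectangle have relative size at most $\theta y^{1-\kappa}$. Jensen's inequality gives $h(F+ab)\leq\theta h(F)^{1-\kappa}$. By induction, $h(F)\leq\theta^{e(F)-\kappa e(F)^2}$. Also $h(K_{L,L})\geq\theta^{L^2}$ by convexity. Therefore
\[
h(K_{2L,2L})/h(K_{L,L})^4\leq L^{16\kappa L^4}\leq1+\zeta,\quad\text{where }\zeta=L^{-32}/16.
\]

Define a kernel $\Phi$ on $U^L\times W^L$ to be $1/h(K_{L,L})$ on completely joined pairs of sequences, and $0$ elsewhere. It has mean $1$ and is at most $L^{L^2}$. Regard it as an operator, and let $P$ denote projection onto the functions of mean zero. The square of the Hilbert--Schmidt norm of $\Phi\Phi^*$ is the ratio displayed above, and $\langle1,\Phi\Phi^*1\rangle\geq1$. Hence $\|P\Phi\|^4\leq\|P\Phi\Phi^*P\|_{\mathrm{HS}}^2\leq\zeta$. Similarly $\|\Phi P\|^4\leq\zeta$. Writing $\mathbf1$ for the constant kernel, we have $\Phi-\mathbf1=P\Phi+(I-P)\Phi P$, so
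\[
\|\Phi-\mathbf1\|\leq2\zeta^{1/4}=L^{-8}.
\]

It remains to make the marginals exactly uniform. Let $f$ and $g$ be the row and column averages of $\Phi$, and put $a=1/\max(1,f)$ and $b=1/\max(1,g)$. Then $\|a-1\|_2\leq\|f-1\|_2\leq L^{-8}$, and likewise for $b$. The kernel $\Phi_1(x,y)=a(x)\Phi(x,y)b(y)$ therefore has $\|\Phi_1-\mathbf1\|\leq3L^{-8}$. Write its row and column averages as $1-r(x)$ and $1-r'(y)$. The functions $r$ and $r'$ take values in $[0,1]$, have $L^2$ norm at most $3L^{-8}$, and have the same mean $\bar r$.

Put $\lambda=L^2-1$. For sequences $z,w$ whose sequences of vertices are $x,y$, define
\[
\Phi_2(z,w)=\begin{cases}
\Phi_1(x,y)&\text{if neither $z_1$ nor $w_1$ is marked,}\\
1+\lambda r(x)&\text{if $w_1$ is marked and $z_1$ is not,}\\
1+\lambda r'(y)&\text{if $z_1$ is marked and $w_1$ is not,}\\
1-\lambda^2\bar r&\text{if both are marked.}
\end{cases}
\]
An element is marked with probability $1/(1+\lambda)$, so every row and column average of $\Phi_2$ is $1$. Moreover $0\leq\Phi_2\leq e^{L^3}$, and adding the contributions of the four cases gives
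\[
\|\Phi_2-\mathbf1\|\leq3L^{-8}(1+\lambda)^2\leq L^{-3}.
\]
Let $(z,w)$ have density $\Phi_2$. Properties (1) and (3) are immediate, and (2) follows from Lemma~\ref{L:mixing}(3).
\end{proof}

\section{Building the graph $H$}\label{S:reduction}

A \textsl{game} consists of a regular bipartite multigraph whose classes are copies of a set $V$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. Its \textsl{value} is the maximum, over $f,g:V\to\Sigma$, of the proportion of edges $e=(u,v)$ with $\pi_e(f(u))=g(v)$. We use the following consequence of the PCP theorem and the parallel repetition theorem.

\begin{theorem}[\cite{ALMSS,AS,Raz}; see \cite{Feige}]\label{T:PCP}
For each $0<\delta<1/2$ there are an integer $D$ and an alphabet $\Sigma$ with $2\leq|\Sigma|\leq\delta^{-O(1)}$ such that it is NP-hard to distinguish $D$-regular games of value $1$ from those of value at most $\delta$.
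\end{theorem}

In the usual statement the two classes have different constant degrees. Replacing each vertex by as many twins as its degree equalises the classes and preserves the value. Taking disjoint copies, we may also assume that $|V|$ is a square.

Here is the idea of the reduction. For each dense graph $R$ of bounded order, a vertex of $H$ carries a table of possible positions in $R$, indexed by words over $\Sigma$. A perfect solution of the game tells each vertex which entry to use. In the other direction, we show that a branch set of size $\ell$ in a blowup of a random graph singles out at most $\ell$ entries. If the game has small value, then adjacent vertices single out unrelated entries. Their branch sets then behave like independent sets of vertices, and fail to be adjacent with probability about $q^{\ell^2}$.

The tables are modelled on the long code \cite{BGS} and its use for graph colouring \cite{DMR}. Hiding the real question among dummy ones is an idea of Feige and Kilian \cite{FK}.

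\subsection{Parameters}

Fix $0<\epsilon<1/10$, let $\eta=\eta_{\ref{L:tiling}}(\epsilon)$, and let $d$ be large in terms of $\epsilon$. Asymptotic notation refers to $d\to\infty$. A \textsl{constant} may depend on $\epsilon$ and $d$, but not on the game. With $p$ and $q$ as in Definition~\ref{D:alpha}, put
\[
\ell=\Bigl\lfloor(1-\epsilon)\sqrt{\log_{1/q}d}\Bigr\rfloor,\qquad n=\ceil{\ell^{3/2}},\qquad L=|\Sigma|^n,
\]
where $\Sigma$ comes from Theorem~\ref{T:PCP} with $\delta=\ell^{-3}$. Since $n\log2\leq\log L=O(\ell^{3/2}\log\ell)$, we have
\begin{align}\label{eq:sizes}
L=d^{o(1)},\qquad\log d=L^{o(1)},\qquad q^{\ell^2}\geq d^{-1+\epsilon}.
\end{align}
The remaining parameters are
\[
\sigma=L^{-3},\quad\tau=d^{-60L^3},\quad K=\ceil{e^{L^{39}}},\quad M=\ceil{e^{L^{40}}},\quad s=L^{50},\quad\beta=d^{-1+\epsilon/2}.
\]

Let $\xi=\eta/(KL)$. Let $\mathcal R$ be the finite set of graphs $R$, up to isomorphism, with $|R|\leq r_{\ref{L:template}}(\xi,d)$ and $2e(R)\geq|R|^2/L$. Apply Lemma~\ref{L:coupling} to each $R\in\mathcal R$ to obtain sets $U_R$ and $W_R$, and put
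\[
\Omega=\prod_{R\in\mathcal R}U_R^*,\qquad\Omega'=\prod_{R\in\mathcal R}W_R^*.
\]
Running the couplings for the different $R$ independently gives a random pair in $\Omega^L\times\Omega'^L$, which we call the \textsl{standard pair}. It has uniform marginals, and it is $\sigma$-mixing by Lemma~\ref{L:mixing}(1). Although $\mathcal R$ is enormous, none of our estimates will depend on its size.

\subsection{Two random graphs}

The first graph is a variant of the base graph in \cite[Lemma 7.1]{Wales}.

\begin{lemma}\label{L:base}
There is a graph $G_0$ with $M$ vertices and at least $(1-\epsilon)pM^2/2$ edges that has the following property. If $A_1,\dotsc,A_d,B_1,\dotsc,B_d$ are disjoint sets of vertices with $|A_i|+|B_j|\leq2\ell$ for all $i,j$, then at least $q^{\ell^2}d^2/2$ pairs $(A_i,B_j)$ have no edge between them.
\end{lemma}

\begin{proof}
Take $G_0=G(M,p)$. For fixed sets, the $d^2$ events are independent and each has probability at least $q^{\ell^2}$. By Chernoff's bound and (\ref{eq:sizes}), too few of them occur with probability at most $\exp(-d^{1+\epsilon}/8)$. There are at most $(M+1)^{4\ell d}=\exp(d^{1+o(1)})$ choices for the sets. The number of edges is also as claimed with high probability.
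\end{proof}

A \textsl{label} is either a subset of $V(G_0)$ of size at most $2\ell$, or the symbol $*$, to which we give size $2\ell+1$. There are at most $e^{L^{41}}$ labels. Two labels \textsl{clash} if both are sets and no edge of $G_0$ joins a vertex of one to a vertex of the other.

\begin{lemma}\label{L:gadget}
There is a constant $b_0$ such that, for all $b\geq b_0$, some union of $\floor{d/s}$ perfect matchings of $K_{b,b}$ has the following property. Whenever the vertices are labelled so that at least $\beta b^2$ edges of $K_{b,b}$ join clashing labels, one of these edges lies in the union.
\end{lemma}

\begin{proof}
Fix such a labelling, and suppose that the $i$th vertex on the left has $r_i$ non-clashing partners. By Br\'egman's theorem \cite{Bregman}, at most $\prod_i(r_i!)^{1/r_i}$ perfect matchings contain no clash (and none if some $r_i=0$). Since $r!\leq er(r/e)^r$, each factor is at most $(r_i+2\log(eb))/e$. As $b!\geq(b/e)^b$, the AM--GM inequality shows that a random perfect matching contains no clash with probability at most
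\[
\bigl(1-\beta+2\log(eb)/b\bigr)^b\leq e^{-\beta b/2},
\]
provided $b_0$ is large. Take $\floor{d/s}$ independent random matchings. There are at most $e^{2bL^{41}}$ labellings, and $\beta\floor{d/s}/2>2L^{41}$ by (\ref{eq:sizes}). A union bound finishes the proof.
\end{proof}

We take $b_0$ large enough that every later requirement that $t$ be large holds when $t\geq b_0$.

\subsection{The construction}

Let a game be given. Let $\Gamma$ be a regular multigraph on $V$, of constant degree, whose averaging operator has norm at most $\tau$ on the functions of mean zero. A suitable power of the Margulis--Gabber--Galil expander \cite[Section 8]{HLW} will do. Put
\[
\mathcal X=V^n\times\Omega^{\Sigma^n},\qquad\mathcal Y=V^n\times\Omega'^{\,\Sigma^n}.
\]
The following experiment produces $x=(u,z)\in\mathcal X$, $y=(v,w)\in\mathcal Y$ and a \textsl{record} $\omega$.

\begin{enumerate}
\item Choose $j\in[n]$ and an edge $e$ of the game uniformly, and let $u_j,v_j$ be the ends of $e$. For each $i\neq j$, choose $o_i\in V$ uniformly, and let $u_i,v_i$ be independent random $\Gamma$-neighbours of $o_i$.
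\item For $\lambda\in\Sigma$, put
\[
P_\lambda=\{\mathbf a\in\Sigma^n:\pi_e(a_j)=\lambda\},\qquad Q_\lambda=\{\mathbf b\in\Sigma^n:b_j=\lambda\}.
\]
Take an independent copy of the standard pair for each $\lambda$. Let $z_{P_\lambda}$ consist of the first $|P_\lambda|$ entries of its first sequence, and $w_{Q_\lambda}$ of the first $|Q_\lambda|$ entries of its second, with words taken in lexicographic order.
\item Choose $\Theta$ uniformly among the subsets of $\Sigma$ of size at most $2\ell$, independently of everything else. Let
\[
\omega=\bigl(j,\ e,\ (o_i)_{i\neq j},\ \Theta,\ (w_{Q_\lambda})_{\lambda\in\Theta},\ (z_{P_\lambda})_{\lambda\notin\Theta}\bigr).
\]
\end{enumerate}

Each of $x$ and $y$ is uniform, even when we condition on $j$. The record contains one member of each pair $(z_{P_\lambda},w_{Q_\lambda})$, so $x$ and $y$ are independent given $\omega$. We have $\PP(\omega)\leq|V|^{-n}$ for each record. Finally, there is a constant $N_0$ such that every $\PP(x,\omega,y)$ is an integer multiple of $1/(N_0|V|^n)$. It follows that $\PP(\omega\mid x)$ and $\PP(\omega\mid y)$ are multiples of $1/N_0$.

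Put $N=b_0N_0^s|V|^n$. We define a bipartite multigraph $H'$ with $N$ vertices in each class. For each sequence $(x,\omega_1,\dotsc,\omega_s)$, the left class has
\[
N\,\PP(x)\prod_{h=1}^s\PP(\omega_h\mid x)
\]
vertices of that \textsl{type}. We say that these vertices \textsl{lie over} $x$. The right class is defined in the same way from $y$.

For $h\in[s]$ and a record $\omega$ of positive probability, let $X_{h,\omega}$ and $Y_{h,\omega}$ be the sets of left and right vertices with $\omega_h=\omega$. Both have size $N\PP(\omega)$, which lies between $b_0$ and $b_0N_0^s$. Write $d=d_1+\dotsb+d_s$ with each $d_h\geq\floor{d/s}$. Between $X_{h,\omega}$ and $Y_{h,\omega}$, place $d_h$ perfect matchings that include those of Lemma~\ref{L:gadget}. Then $H'$ is $d$-regular. By conditional independence,
\begin{align}\label{eq:support}
\text{if vertices over $x$ and $y$ are adjacent, then }\PP(x,y)>0.
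\end{align}

To remove parallel edges, define $H_0$ on $V(H')\times\mathbb Z_d$ as follows. If a left vertex $a$ and a right vertex $b$ are joined by $\mu\geq1$ edges of $H'$, join $(a,i)$ to $(b,i),\dotsc,(b,i+\mu-1)$ for each $i$. The graph $H_0$ is simple, bipartite and $d$-regular. It inherits (\ref{eq:support}), and it contains $d$ disjoint copies of the simple graph underlying $H'$.

Finally, let $H$ be the disjoint union of $K$ copies of $H_0$, so that $t=2NdK$. The standard pair and the finitely many graphs needed from Lemma~\ref{L:gadget} do not depend on the game. So $H$ can be constructed from the game in deterministic polynomial time.

\section{Proof of Theorem~\ref{T:hard}}\label{S:hardproof}

As $\epsilon$ is arbitrary, Theorem~\ref{T:hard} follows from Theorem~\ref{T:PCP} and the two theorems of this section.

\subsection{The upper bound}

\begin{theorem}
If the game has value $1$, then $c(H)\leq(\frac12+\epsilon)t$.
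\end{theorem}

\begin{proof}
Let $f,g$ satisfy every edge of the game, and apply them to sequences entry by entry. Fix $R\in\mathcal R$. Call a vertex of $H_0$ over $(u,z)$ \textsl{spoilt} if the $R$-component of some entry of $z$ is marked, and likewise on the right. At most $|H_0|/L$ vertices are spoilt. Send a left vertex over $(u,z)$ to the vertex of the $R$-component of $z_{f(u)}$. Send a right vertex over $(v,w)$ to the vertex of the $R$-component of $w_{g(v)}$.

If two vertices are adjacent, then by (\ref{eq:support}) the points they lie over arise together in the experiment. In that outcome $f(u)\in P_\lambda$ and $g(v)\in Q_\lambda$, where $\lambda=g(v_j)$. If neither vertex is spoilt, their images are adjacent in $R$ by Lemma~\ref{L:coupling}(3). The two classes are mapped uniformly onto $U_R$ and $W_R$. Hence
\begin{align}\label{eq:embeds}
\text{the unspoilt part of $H_0$ is a subgraph of $R(k)$ if }k\geq e^{L^{38}}|H_0|/|R|.
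\end{align}

We now check the hypothesis of Lemma~\ref{L:tiling}. By Mader's theorem, a graph with at most $t/\eta$ vertices and at least $\eta t^2$ edges has a subgraph $F$ of connectivity at least $\eta^2t/3$. This is at least $4\eta_1|F|$, where $\eta_1=\eta^3/12$. Take $C$ and $Y$ from Lemma~\ref{L:repair} with parameter $\eta_1$, noting that $C$ depends only on $\epsilon$. The graph $F-Y$ has at least $\eta^2t/6$ vertices and minimum degree at least $3\eta_1|F|$.

Apply Lemma~\ref{L:template} to $F-Y$ with parameters $\xi$ and $d$. The resulting blowup $R(k)$ has $e(R)\geq\eta_1|R|^2$, so $R\in\mathcal R$. Also
\[
k|R|\geq\eta^2t/12=\eta^2K|H_0|/12\geq e^{L^{38}}|H_0|.
\]
By (\ref{eq:embeds}) and Lemma~\ref{L:template}(2), $F-Y$ contains a copy of $H_0-X$ for some $X$ with
\[
|X|\leq|H_0|/L+\xi t/\eta=2|H_0|/L.
\]
By (\ref{eq:sizes}) we have $C|X|\log(2+d)\leq\eta|H_0|\leq|F|$. So Lemma~\ref{L:repair} gives a model of $H_0$ in $F$ of order at most $(1+\eta)|H_0|$, as required.
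\end{proof}

\subsection{The lower bound}

We need an elementary fact about small sets in a product, of a kind studied in \cite{ANSTV}. A \textsl{line in direction $i$} is a set obtained by fixing every coordinate except the $i$th.

\begin{lemma}\label{L:peel}
Let $Z$ have density less than $\tau^m$ in a product of $m$ finite sets. Then $Z$ has a partition $Z_1\cup\dotsb\cup Z_m$ such that $Z_i$ has density at most $\tau$ on every line in direction $i$.
\end{lemma}

\begin{proof}
A non-empty set that has density greater than $\tau$ on every line it meets has density greater than $\tau^m$, by induction on $m$. So, while any of $Z$ remains, some line meets the remainder in a non-empty set of density at most $\tau$. Move this set to $Z_i$, where $i$ is the direction of the line, and repeat. No line is used twice.
\end{proof}

\begin{theorem}
If the game has value at most $\ell^{-3}$, then $c(H)\geq(\alpha-2\epsilon)t\sqrt{\log d}$.
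\end{theorem}

\begin{proof}
Let $G=G_0(k)$, where $k=\floor{(1-\epsilon)\ell t/M}$. Then
\[
\rho(G)\geq(1-\epsilon)(1-2\epsilon)p\ell t/2\geq(\alpha-2\epsilon)t\sqrt{\log d},
\]
so it is enough to show that $G\not\succ H$.

Suppose that $G$ contains a model of $H$. One of the $dK$ disjoint copies of the simple graph underlying $H'$ uses at most $|G|/(dK)\leq2(1-\epsilon)\ell N$ vertices. Label each vertex of $H'$ by the projection of its branch set to $G_0$, or by $*$ if this projection has more than $2\ell$ elements. The labelling has three properties.
\begin{itemize}
\item No edge of $H'$ joins clashing labels.
\item The average size of a label is at most $(1-\epsilon)\ell$.
\item Each vertex of $G_0$ lies in at most $k\leq2\ell dKN/M<\tau^{2L}N$ labels.
\end{itemize}
We shall find $h$ and $\omega$ such that at least a proportion $\beta$ of the pairs in $X_{h,\omega}\times Y_{h,\omega}$ clash. By Lemma~\ref{L:gadget}, this contradicts the first property.

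Number the vertices over each $x$ arbitrarily. This identifies the left class with the product $V^n\times\Omega^{\Sigma^n}\times[N/|\mathcal X|]$. Its $n+L+1\leq2L$ coordinates are indexed by the elements of $[n]$, the words in $\Sigma^n$, and one \textsl{extra} index. For each $g\in V(G_0)$, apply Lemma~\ref{L:peel} to the set of left vertices whose label contains $g$. We obtain a partition of this set into parts $Z_{g,i}$, one for each coordinate $i$. The \textsl{list} of a left vertex is the set of coordinates $i$ for which it lies in some $Z_{g,i}$. Every list has at most $2\ell$ members. We make the same definitions on the right.

Run the experiment, and extend $x$ and $y$ to vertices $\hat x$ and $\hat y$ by choosing the extra coordinates uniformly and independently. (Their types need not involve $\omega$.) Let $S,T$ be their labels and $\Lambda,\Lambda'$ their lists. Given $\omega$, call a left coordinate \textsl{free} unless it is $j$ or lies in $P_\lambda$ for some $\lambda\notin\Theta$. Call a right coordinate \textsl{free} unless it is $j$ or lies in $Q_\lambda$ for some $\lambda\in\Theta$.

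\begin{clm}\label{C:free}
There is an integer $0\leq m\leq2\ell$ such that the events
\begin{align*}
E&=\{|S|\leq m\text{ and every member of $\Lambda$ is free}\},\\
E'&=\{|T|\leq2\ell-m\text{ and every member of $\Lambda'$ is free}\}
\end{align*}
satisfy $\PP(E\cap E')\geq4/L$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{C:free}]
Each of $\hat x$ and $\hat y$ is uniform, so Markov's inequality gives $\PP(|S|+|T|\leq2\ell)\geq\epsilon$. Each is also independent of $j$, so $\PP(j\in\Lambda\cup\Lambda')\leq4\ell/n=o(1)$.

A \textsl{match} is a pair of words $\mathbf a\in\Lambda$, $\mathbf b\in\Lambda'$ with $\pi_e(a_j)=b_j$. Suppose first that we alter the experiment so that $z$ and $w$ are independent and uniform. Fix $j$, $z$, $w$, the extra coordinates, and all $u_i,v_i$ with $i\neq j$. Then $e$ is still uniform, $\Lambda$ depends only on $u_j$, and $\Lambda'$ depends only on $v_j$. Give each vertex of the game the $j$th letter of a random word from its list, or any letter if there is no such word. An edge is satisfied with probability at least its number of matches divided by $4\ell^2$. So the expected number of matches is at most $4\ell^2\cdot\ell^{-3}$.

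In the true experiment, condition on $j,e,u,v$ and the extra coordinates. Then $(z,w)$ has uniform marginals and is $\sigma$-mixing. By Lemma~\ref{L:mixing}(2), the probability that a given pair of words is a match exceeds its value in the altered experiment by at most $\sigma$. Hence a match exists with probability at most $4/\ell+L^2\sigma=o(1)$.

So, with probability at least $\epsilon/2$, we have $|S|+|T|\leq2\ell$, neither list contains $j$, and there is no match. If in addition $\Theta=\{\lambda:P_\lambda\cap\Lambda\neq\emptyset\}$, then every member of both lists is free. The set $\Theta$ is chosen independently from at most $|\Sigma|^{4\ell}$ possibilities. Taking the most likely value $m$ of $|S|$ on this event gives
\[
\PP(E\cap E')\geq\frac{\epsilon}{2(2\ell+1)|\Sigma|^{4\ell}}\geq\frac4{|\Sigma|^n}=\frac4L.\qedhere
\]
\end{proof}

Next we show that, on the event $E$, the record does not help to predict any element of $S$. Put
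\[
\chi(\omega)=\sum_{g\in V(G_0)}\PP(E,\ g\in S\mid\omega)^2,
\]
and define $\chi'(\omega)$ in the same way from $E'$ and $T$.

\begin{clm}\label{C:spread}
Both $\EE\chi$ and $\EE\chi'$ are at most $d^{-19}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{C:spread}]
We treat $\chi$, as the other case is the same. Condition throughout on $j$, $e$ and $\Theta$. We show that, for each $g$ and each free coordinate $i$,
\begin{align}\label{eq:second}
\EE\bigl[\PP(\hat x\in Z_{g,i}\mid\omega)^2\bigr]\leq\tau^{\sigma/3}\,\PP(\hat x\in Z_{g,i}).
\end{align}

Let the \textsl{block} of $i$ be $P_\lambda$ if $i\in P_\lambda$, and $\{i\}$ otherwise. Revealing the coordinates of $\hat x$ outside the block, as well as $\omega$, can only increase the left side of (\ref{eq:second}). Once these coordinates are fixed, the event $\hat x\in Z_{g,i}$ says that the block takes its value in a certain set $A$. Averaging over lines in direction $i$ shows that $A$ has density $a\leq\tau$.

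The only part of $\omega$ on which the block depends is $w_{Q_\lambda}$ if $i\in P_\lambda$, and $o_i$ if $i\in[n]$. There is no such part if $i$ is the extra index. The block and this part are together independent of everything else revealed. So the mean square of the conditional probability of $A$ is at most $a^{1+\sigma/3}$ in the first case, by Lemma~\ref{L:mixing}(2). It is at most $a^2+\tau^2a$ in the second case, by the choice of $\Gamma$, and it equals $a^2$ in the third. Each of these is at most $\tau^{\sigma/3}a$, and averaging gives (\ref{eq:second}).

If $E$ holds and $g\in S$, then $\hat x\in Z_{g,i}$ for some free $i$. Each vertex lies in at most $2\ell$ of the sets $Z_{g,i}$, and $\tau^{\sigma/3}=d^{-20}$. By the Cauchy--Schwarz inequality and (\ref{eq:second}),
\[
\EE\chi\leq2L\,d^{-20}\sum_{g,i}\PP(\hat x\in Z_{g,i})\leq4\ell Ld^{-20}\leq d^{-19}.\qedhere
\]
\end{proof}

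The last claim transfers these facts from the experiment to the graph $H'$.

\begin{clm}\label{C:transfer}
There is an $h\in[s]$ for which the following holds with probability at least $1-2L^{-2}$ over $\omega$. The distribution of labels on $X_{h,\omega}$ is within total variation distance $L^{-2}$ of the law of $S$ given $\omega$, and the same is true of $Y_{h,\omega}$ and $T$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{C:transfer}]
Let a uniformly random left vertex have type $(x,\omega_1,\dotsc,\omega_s)$ and label $S_0$. The records $\omega_h$ are independent given $x$, so the conditional mutual informations satisfy
\[
\sum_{h=1}^s\mathrm I(S_0;\omega_h\mid x)\leq\mathrm I(S_0;\omega_1,\dotsc,\omega_s\mid x)\leq L^{41}.
\]
The same holds on the right. Choose $h$ for which the terms on both sides are at most $2L^{41}/s$.

Now $\mathrm I(S_0;\omega_h\mid x)$ is exactly the relative entropy of the law of $(x,\omega_h,S_0)$ with respect to the law of $(x,\omega,S)$, since $S$ and $\omega$ are independent given $x$. By Pinsker's inequality, these laws are within total variation distance $L^{-4}$. The records $\omega_h$ and $\omega$ have the same law. So the expected distance between the two laws of the label, conditional on the record, is at most $L^{-4}$. Markov's inequality, applied on both sides, proves the claim.
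\end{proof}

The events $E$ and $E'$ are independent given $\omega$. By Claim~\ref{C:free}, with probability at least $3/L$ both $\PP(E\mid\omega)$ and $\PP(E'\mid\omega)$ are at least $1/L$. By Claim~\ref{C:spread}, both $\chi(\omega)$ and $\chi'(\omega)$ are at most $d^{-10}$, except with probability at most $2d^{-9}$. Since $3/L>2d^{-9}+2L^{-2}$, we can fix a record $\omega$ that has all these properties and satisfies the conclusion of Claim~\ref{C:transfer}.

Give each label $A$ a weight equal to the smaller of $\PP(E,\,S=A\mid\omega)$ and the proportion of $X_{h,\omega}$ labelled $A$. The total weight is at least $1/L-1/L^2\geq1/(2L)$. Draw $A_1,\dotsc,A_d$ independently, with probabilities proportional to these weights. Then $|A_i|\leq m$, and
\[
\sum_{g}\PP(g\in A_i)^2\leq4L^2\chi(\omega)\leq4L^2d^{-10}.
\]
Draw $B_1,\dotsc,B_d$ in the same way on the right, so that $|B_j|\leq2\ell-m$.

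By the Cauchy--Schwarz inequality, any two of these $2d$ sets meet with probability at most $4L^2d^{-10}$. So with probability at least $1/2$ they are all disjoint, and Lemma~\ref{L:base} applies to them. Taking expectations, $A_1$ and $B_1$ clash with probability at least $q^{\ell^2}/4$. By the choice of the weights and (\ref{eq:sizes}), the proportion of clashing pairs in $X_{h,\omega}\times Y_{h,\omega}$ is therefore at least
\[
\frac1{(2L)^2}\cdot\frac{q^{\ell^2}}4\geq\frac{d^{-1+\epsilon}}{16L^2}\geq\beta.
\]
This is the contradiction we wanted.
\end{proof}

\end{document}
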